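\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Kazdan--Warner problem for foliations]{Leafwise scalar curvature and the Kazdan--Warner problem for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the smooth prescribed scalar curvature problem on a closed foliated manifold with leaves of dimension at least three, for all functions that do not vanish identically on a leaf. In particular, every such foliation has a smooth metric whose leaves have scalar curvature $-1$, and the Kazdan--Warner trichotomy holds for minimal foliations.
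\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed manifold and $\F$ a smooth foliation of $M$ with leaves of dimension $n$. By a \emph{metric} we mean a Riemannian metric $g$ on the bundle $T\F$ that is $C^\infty$ on $M$, or equivalently the restriction to the leaves of a smooth Riemannian metric on $M$. The scalar curvatures of the leaves form a function $S_g\in C^\infty(M)$, the \emph{leafwise scalar curvature}. The Kazdan--Warner problem for $\F$ asks for which $f\in C^\infty(M)$ there is a metric with
\begin{equation}\label{eq:main}
S_g=f\qquad\text{on $M$}.
\end{equation}

When $M$ is a single leaf and $n\ge3$, the answer is due to Kazdan and Warner \cite{KW1,KW2}. Every function that is negative somewhere is a scalar curvature, and every function is one if $M$ has a metric of positive scalar curvature.

When $n=2$ and the leaves are conformally hyperbolic, Candel \cite{Ca} solved \eqref{eq:main} for $f=-1$, and Alvarez and Smith \cite{AS} solved it for all $f<0$. Their metrics are obtained by a conformal change and are in general only known to be continuous in the transverse direction. Alvarez and Smith raise the question of smooth prescription. They answer it for a class of foliations that includes the Riemannian ones, and observe that the general case appears to be much harder because of the way the leaves separate.

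When $n\ge3$, the inequality $S_g>0$ has been studied extensively, notably by Connes \cite{Con} and Zhang \cite{Zh}. There are also Yamabe-type problems for the transverse and the mixed scalar curvature of special foliations \cite{WZ,RZ}. For the equation \eqref{eq:main} on a general foliation we know of no earlier solution, even when $f=-1$. The leaves are usually noncompact, so the classical theory does not apply to them. The equation also contains no transverse derivatives, so nothing forces a solution to be smooth on $M$.

In this paper we treat all foliations with $n\ge3$, with no assumption on the codimension or the holonomy. For $f\in C^\infty(M)$ put
\[
Z_f=\text{the union of the leaves on which $f\ge0$ everywhere}.
\]
This set is compact, since its complement is the saturation of the open set $\{f<0\}$.

\begin{theo}\label{th:main}
Let $(M,\F)$ be a closed foliated manifold with $n\ge3$, and let $f\in C^\infty(M)$.
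\begin{enumerate}
\item If some metric has positive leafwise scalar curvature at every point of $Z_f$, then $f=S_g$ for a smooth metric $g$.
\item Conversely, if $f=S_g$ and no leaf of $g$ is Ricci-flat, then some metric has positive leafwise scalar curvature at every point of $Z_f$.
\end{enumerate}
Hence a function that does not vanish identically on any leaf is a leafwise scalar curvature if and only if the condition in \textup{(1)} holds.
\end{theo}

The condition in (1) is vacuous when $Z_f=\emptyset$. This gives the following.

\begin{coro}\label{co:neg}
If $n\ge3$, every smooth function that is negative somewhere on each leaf is a leafwise scalar curvature. In particular, there is a smooth Riemannian metric on $M$ for which all leaves have scalar curvature $-1$.
\end{coro}

Recall that $\F$ is \emph{minimal} if every leaf is dense. In this case the answer covers all functions.

\begin{coro}\label{co:tri}
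If $\F$ is minimal and $n\ge3$, exactly one of the following holds.
\begin{enumerate}
\item Every smooth function is a leafwise scalar curvature.
\item A smooth function is a leafwise scalar curvature if and only if it is negative somewhere or identically zero. In this case every metric with $S_g=0$ has Ricci-flat leaves.
\item A smooth function is a leafwise scalar curvature if and only if it is negative somewhere.
\end{enumerate}
\end{coro}

\begin{rema}
For a nonminimal foliation, Theorem~\ref{th:main} does not decide every function that vanishes on a whole leaf. Proposition~\ref{pr:torus} shows that a new obstruction occurs there. Proposition~\ref{pr:sol} shows that Corollary~\ref{co:neg} is false within a given conformal class, even if the class contains a metric with $S_g<0$.
\end{rema}

The analytic part of Theorem~\ref{th:main} is the passage from an inequality to an equation.

\begin{theo}\label{th:lower}
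Let $n\ge3$, let $g$ be a metric, and let $f\in C^\infty(M)$ satisfy $f<S_g$. Then $g$ is a uniform limit of smooth metrics with leafwise scalar curvature $f$.
\end{theo}

For a single leaf, the approximate version of Theorem~\ref{th:lower} is Lohkamp's \cite{Lo2}; see \cite{Lo1} for families of metrics. Aliouane, Rifford and Theilli\`ere \cite{ART} reproved it by two-scale oscillations, and exact versions were obtained recently in \cite{Wan,MR,LF}. Our Lemma~\ref{le:corr} is a variant of the construction in \cite{ART}. To remove the remaining error we avoid solving any equation along a whole leaf. Instead we correct the metric on finitely many boxes, by compactly supported deformations that depend smoothly on the plaque. Such localized deformations go back to Corvino \cite{Cor}, and we follow Mao, Oh and Tao \cite{MOT} in building them from Bogovski\u\i{} operators. The use of diffeomorphisms in Section~\ref{se:ineq} adapts an idea of Kazdan and Warner \cite{KW1}. The deformation by the Ricci tensor in Section~\ref{se:conv} is Bourguignon's; see \cite[Chapter 4]{Be}.

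Section~\ref{se:NP} fixes notation. Approximate solutions are constructed in Section~\ref{se:approx} and corrected in Section~\ref{se:exact}, which proves Theorem~\ref{th:lower}. In Section~\ref{se:ineq} we solve the inequality $S_g>f$ and deduce Theorem~\ref{th:main}(1). Section~\ref{se:conv} contains the converse and Corollary~\ref{co:tri}. The two examples are in Section~\ref{se:ex}.

\section{Notation and preliminaries}\label{se:NP}

A \emph{chart} is a foliated chart with coordinates $(x,y)$ in a product of open boxes, where $x\in\R^n$ and the plaques are the sets $y=\text{const}$. The symbols $\p$, $\nabla$, $\Delta$, $\Ric$ always refer to the leaf directions, and $\Delta=\tr\nabla^2$. Given a background metric, we write
\[
\|h\|_0=\sup_M|h|,\qquad \|h\|_1=\|h\|_0+\|\nabla h\|_0 .
\]

Suppose that two distinct points $p,q$ are joined by a path that lies in one leaf and in an open set $\Omega\subset M$. Then they are joined by an embedded arc of the same kind, and $\F$ is a product near this arc. So there is a chart
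\begin{equation}\label{eq:arc}
(-2,2)\times W\subset\Omega,\qquad q=(0,0),\quad p=(1,0),
\end{equation}
with coordinates $(x^1,w)$, where $w=(x^2,\dots,x^n,y)$.

We use the standard formulas for a conformal change and for the linearization of the scalar curvature:
\begin{gather}
S_{e^{2u}g}=e^{-2u}\big(S_g-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2\big),\label{eq:conf}\\
S_g'h=-\Delta\tr h+\nabla^i\nabla^jh_{ij}-\langle\Ric,h\rangle.\label{eq:lin}
\end{gather}
In a chart,
\begin{equation}\label{eq:coord}
S_g=(g^{ia}g^{jb}-g^{ij}g^{ab})\,\p_i\p_jg_{ab}+Q_0(g,\p g),
\end{equation}
where $Q_0$ is smooth in $g$ and is a quadratic form in $\p g$.

The equation becomes semilinear in terms of the cofactor matrix
\[
\sigma^{ij}=(\det g)\,g^{ij},
\]
a variable familiar from \cite[\S96]{LL}. The map $g\mapsto\sigma$ is a diffeomorphism of the cone of positive definite matrices. Its inverse is $g=\delta(\sigma)\sigma^{-1}$, where $\delta(\sigma)=(\det\sigma)^{1/(n-1)}=\det g$. Since $d\sigma^{ij}=(\det g)(g^{ij}g^{ab}-g^{ia}g^{jb})\,dg_{ab}$, formula \eqref{eq:coord} gives
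\begin{equation}\label{eq:semi}
\delta(\sigma)\,S_g=-\p_i\p_j\sigma^{ij}+Q(\sigma,\p\sigma)
\end{equation}
with $Q$ smooth.

Fix a real exponent $s>n$. Let $D_r\subset\R^n$ be the open ball of radius $r\le1$. Let $X_m$ be the space of functions in $W^{m,s}(\R^n)$ that vanish outside $\overline D_r$. We norm $X_0$ by $\|\psi\|=(|D_r|^{-1}\int|\psi|^s)^{1/s}$, so that $\|\psi\|\le\sup|\psi|$.

\begin{lemm}\label{le:bog}
There are functions $\vartheta_0,\dots,\vartheta_n\in C_c^\infty(D_r)$, bounded linear functionals $\mu_0,\dots,\mu_n$ on $X_0$, and linear operators $\cB^{ij}=\cB^{ji}$, bounded from $X_m$ to $X_{m+2}$ for all $m\ge0$, such that
\[
\p_i\p_j\cB^{ij}\psi=\psi-\sum_k\mu_k(\psi)\vartheta_k,\qquad \|\cB\psi\|_{C^1}\le c_0r\|\psi\|.
\]
The constant $c_0$ does not depend on $r$.
\end{lemm}

\begin{proof}
Let $r=1$ and choose $\vartheta\in C_c^\infty(D_1)$ with $\int\vartheta=1$. The Bogovski\u\i{} operators $B^1,\dots,B^n$ are bounded from $X_m$ to $X_{m+1}$ for all $m\geq0$ and satisfy $\p_iB^i\psi=\psi-\vartheta\int\psi$; see \cite{Bo,CM}. Put $\cB^{ij}=\frac12(B^iB^j+B^jB^i)$. Then
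\[
\p_i\p_j\cB^{ij}\psi=\psi-\vartheta\int\psi-\p_i\vartheta\int B^i\psi .
\]
The $C^1$ bound follows from $W^{2,s}\subset C^1$. For general $r$, use the operator that sends $\psi$ to $r^2\big(\cB[\psi(r\,\cdot)]\big)(\cdot/r)$.
\end{proof}

\section{Approximate solutions}\label{se:approx}

In a chart, put $\xi=dx^1$. Let $e^1,e^2,e^3$ be obtained from $dx^1,dx^2,dx^3$ by the Gram--Schmidt process for $g$, and set
\[
K(g)=\frac2{|\xi|}\,(e^2\otimes e^2-e^3\otimes e^3).
\]
This is a smooth function of the matrix $(g_{ij})$. It is trace-free, it annihilates the vector dual to $\xi$, and $|\xi|^2|K(g)|^2=8$.

\begin{lemm}\label{le:corr}
Let the metric $g$ and the function $a$ depend smoothly on a parameter $t$ in a compact ball, and let $a$ be supported in a fixed compact subset of a chart. There is a smooth function $v(x,y,t,\theta)$, $2\pi$-periodic in $\theta$ and vanishing off $\supp a$, such that
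\begin{equation}\label{eq:ansatz}
g^\lambda=g+\lambda^{-1}\sin(\lambda x^1)\,aK(g)+\lambda^{-2}v(x,y,t,\lambda x^1)\,g
\end{equation}
satisfies
\[
S_{g^\lambda}=S_g-a^2+O(\lambda^{-1})\qquad\text{as $\lambda\to\infty$}.
\]
The error is uniform, and its first $t$-derivatives are also $O(\lambda^{-1})$. The value of $v$ at a point depends only on the germs of $g$ and $a$ there.
\end{lemm}

\begin{proof}
Write $H=\sin\theta\; aK(g)$ and let a prime denote $\p/\p\theta$. At $\theta=\lambda x^1$ we have
\begin{align*}
\p_ig^\lambda&=\p_ig+\xi_iH'+O(\lambda^{-1}),\\
\p_i\p_jg^\lambda&=\lambda\xi_i\xi_jH''+\p_i\p_jg+\xi_i\p_jH'+\xi_j\p_iH'+\xi_i\xi_jv''g+O(\lambda^{-1}).
\end{align*}
Insert this in \eqref{eq:coord}. The coefficient of $\lambda$ is $H''(\xi^\sharp,\xi^\sharp)-|\xi|^2\tr H''=0$. Hence
\[
S_{g^\lambda}=S_g+\ell\cos\theta+E_2-(n-1)|\xi|^2v''+\lambda^{-1}E .
\]
Here $\ell\cos\theta$ collects the terms linear in $H$, with $\ell$ independent of $\theta$, and $E_2$ collects the terms quadratic in $H$. The remainder $E$ is a smooth function of $(x,y,t,\theta,\lambda^{-1})$, periodic in $\theta$.

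The term $E_2$ involves no $x$-derivatives of $g$, $a$ or $K(g)$, so it may be computed with these frozen at a point. The metric is then $d\rho^2+\gamma(\rho)$, where $x^1=|\xi|\rho$ and $\gamma=I+\lambda^{-1}H(\lambda|\xi|\rho)$. The scalar curvature of such a metric is
\begin{equation}\label{eq:1d}
-\tr(\gamma^{-1}\gamma_{\rho\rho})+\tfrac34\tr\big((\gamma^{-1}\gamma_\rho)^2\big)-\tfrac14\big(\tr\gamma^{-1}\gamma_\rho\big)^2 .
\end{equation}
Therefore
\[
E_2=|\xi|^2\big(\langle H,H''\rangle+\tfrac34|H'|^2\big)=a^2(6\cos^2\theta-8\sin^2\theta)=-a^2+7a^2\cos2\theta .
\]
The lemma follows with
\[
v=-\frac{\ell\cos\theta+\frac74a^2\cos2\theta}{(n-1)|\xi|^2}.\qedhere
\]
\end{proof}

The next proposition gives approximate solutions of \eqref{eq:main}, together with approximate solutions of the linearized equation at these metrics. The latter will absorb the finite rank error in Lemma~\ref{le:bog}. Norms are taken with respect to $g$.

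\begin{prop}\label{pr:approx}
Suppose that $f<S_g$. There is a constant $\Lambda$ with the following property. For each finite family $b_\nu\in C^\infty(M)$ there is $\Lambda'$ such that, for every $\eps>0$, there are a smooth metric $\tilde g$ and smooth symmetric tensors $h_\nu$ on $T\F$ with
\begin{gather*}
\|\tilde g-g\|_0\le\eps,\qquad \|\tilde g\|_1\le\Lambda,\qquad \|S_{\tilde g}-f\|_0\le\eps,\\
\supp h_\nu\subset\supp b_\nu,\qquad \|h_\nu\|_1\le\Lambda',\qquad \|S'_{\tilde g}h_\nu-b_\nu\|_0\le\eps .
\end{gather*}
\end{prop}

\begin{proof}
Choose smooth functions $\chi_1,\dots,\chi_J$, each compactly supported in a chart, with $\sum\chi_j^2=1$. For $t=(t_\nu)$ in a small closed ball put
\[
a_j=\chi_j\Big(S_g-f-\sum_\nu t_\nu b_\nu\Big)^{1/2}.
\]
Start from $g_0=g$, and let $g_j$ be the family obtained from $g_{j-1}$ and $a_j$ by Lemma~\ref{le:corr} with frequency $\lambda_j$. Each $\lambda_j$ is chosen large after the previous ones are fixed. In this way we can make all of
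\[
g_j-g,\qquad \p_tg_j,\qquad S_{g_J}-f-\sum_\nu t_\nu b_\nu,\qquad \p_{t_\nu}S_{g_J}-b_\nu
\]
uniformly as small as we wish. Let $\tilde g=g_J$ and $h_\nu=\p_{t_\nu}g_J$, both at $t=0$.

By \eqref{eq:ansatz}, at $t=0$ and as $\lambda_j\to\infty$,
\begin{align*}
\|g_j-g_{j-1}\|_1&\le C\|a_jK(g_{j-1})\|_0+o(1),\\
\|\p_t(g_j-g_{j-1})\|_1&\le C\|\p_t(a_jK(g_{j-1}))\|_0+o(1),
\end{align*}
where $C$ depends only on $g$ and the charts. Since $g_{j-1}-g$ and $\p_tg_{j-1}$ are uniformly small, the right sides are bounded independently of the frequencies. The first bound is also independent of the $b_\nu$, because $a_j$ is so at $t=0$. Summing over $j$ gives $\Lambda$ and $\Lambda'$.

Finally, the construction is local, so $g_J$ does not depend on $t_\nu$ outside $\supp b_\nu$.
\end{proof}

\section{Exact solutions}\label{se:exact}

In this section we prove Theorem~\ref{th:lower}. Let $\Lambda$ be given by Proposition~\ref{pr:approx}. Fix a finite atlas of charts, each relatively compact in a larger chart. In such a chart put
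\[
N(\sigma,\phi)=Q(\sigma,\p\sigma)-\phi\,\delta(\sigma),\qquad P(\sigma,\phi)=-\p_i\p_j\sigma^{ij}+N(\sigma,\phi).
\]
By \eqref{eq:semi}, $P(\sigma,\phi)=0$ exactly when the metric with cofactor matrix $\sigma$ has scalar curvature $\phi$. Let $N'$ and $P'$ denote the linearizations in $\sigma$. From now on $C^1$ norms involve only $x$-derivatives.

Consider a metric $\tilde g$ with $\frac12g\le\tilde g\le2g$ and $\|\tilde g\|_1\le\Lambda$, and let $\tilde\sigma$ be its cofactor matrix. There are constants $\eta_0,C_1>0$, independent of $\tilde g$, with the following property. On the ball of radius $\eta_0$ about $(\tilde\sigma,f)$ in $C^1\times C^0$, the operator $N'(\sigma,\phi):C^1\to C^0$ has norm at most $C_1$ and is a $C_1$-Lipschitz function of $(\sigma,\phi)$.

\subsection*{Choice of the boxes}
Choose $r$ with $c_0C_1r\le\frac18$. After decreasing $r$, we can cover $M$ by finitely many boxes $U_\alpha=D_r\times V_\alpha$, $1\le\alpha\le A$, each relatively compact in a translate of one of the charts. Let $\chi_\alpha$ be a subordinate partition of unity. Choose $\zeta_\alpha\in C_c^\infty(V_\alpha)$ equal to $1$ on an open set $V'_\alpha$ that contains the projection of $\supp\chi_\alpha$. Apply Proposition~\ref{pr:approx} to the functions
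\[
b_{\alpha k}=\zeta_\alpha(y)\,\vartheta_k(x)/\det g,\qquad 0\le k\le n,
\]
and obtain $\tilde g$ and $h_{\alpha k}$. Below, $\eps$ is small and $C$ denotes constants independent of $\eps$ and $y$. Put
\[
f_\alpha=S_{\tilde g}+(\chi_1+\dots+\chi_\alpha)(f-S_{\tilde g}),
\]
so that $f_0=S_{\tilde g}$ and $f_A=f$. Starting with $g_0=\tilde g$, we construct smooth metrics $g_\alpha$ with
\begin{equation}\label{eq:induct}
S_{g_\alpha}=f_\alpha,\qquad \|g_\alpha-\tilde g\|_1\le C\eps .
\end{equation}
The metric $g_A$ then proves the theorem.

\subsection*{Solution on a plaque}
Assume that $g_{\alpha-1}$ has been constructed, and let $\sigma$ be its cofactor matrix near $\overline U_\alpha$. Let $\pi_k$ be the derivative of the cofactor map at $\tilde g$ in the direction $h_{\alpha k}$. Then $\pi_k$ has compact support in $U_\alpha$, and $\|\pi_k\|_{C^1}\le C$. Differentiating \eqref{eq:semi} gives
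\begin{equation}\label{eq:pik}
P'(\tilde\sigma,f_0)\pi_k=(\det\tilde g)\,S'_{\tilde g}h_{\alpha k}=\vartheta_k+O(\eps)\qquad\text{on $D_r\times V'_\alpha$}.
\end{equation}
For $y\in V'_\alpha$ and $\psi\in X_0$ define, on the plaque over $y$,
\[
R\psi=-\cB\psi+\sum_k\mu_k(\psi)\pi_k,\qquad F(y,\psi)=P(\sigma+R\psi,f_\alpha).
\]
We have $\|R\psi\|_{C^1}\le C\|\psi\|$. Since $P(\sigma,f_{\alpha-1})=0$, the function $F(y,\psi)$ vanishes outside $\overline D_r$. Hence $F$ is a smooth map to $X_0$, defined for $\|\psi\|$ below a bound independent of $\eps$.

By Lemma~\ref{le:bog} and \eqref{eq:pik}, for $\varphi\in X_0$,
\[
P'(\tilde\sigma,f_0)R\varphi=\varphi-N'(\tilde\sigma,f_0)\cB\varphi+O(\eps)\|\varphi\|,
\]
because the two finite rank terms $\sum\mu_k(\varphi)\vartheta_k$ cancel. The middle term on the right has norm at most $c_0C_1r\|\varphi\|\le\frac18\|\varphi\|$. The pair $(\sigma+R\psi,f_\alpha)$ is within $C(\eps+\|\psi\|)$ of $(\tilde\sigma,f_0)$ in $C^1\times C^0$. Therefore
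\[
\|D_\psi F(y,\psi)-I\|\le\tfrac18+C(\eps+\|\psi\|)\le\tfrac12
\]
for $\|\psi\|\le\eta$ and small $\eps$, with $\eta>0$ independent of $\eps$. Moreover,
\[
F(y,0)=-\delta(\sigma)\,\chi_\alpha\,(f-S_{\tilde g})
\]
has norm at most $C\eps$. So $\psi\mapsto\psi-F(y,\psi)$ is a contraction of the closed ball of radius $\eta$. Its fixed point $\psi_y$ satisfies
\begin{equation}\label{eq:fix}
F(y,\psi_y)=0,\qquad \|\psi_y\|\le2\|F(y,0)\|\le C\eps .
\end{equation}
By the implicit function theorem, $y\mapsto\psi_y$ is a smooth map from $V'_\alpha$ to $X_0$.

\subsection*{Regularity}
The equation $F(y,\psi)=0$ reads
\[
\psi=\sum_k\mu_k(\psi)\big(\vartheta_k+\p_i\p_j\pi_k^{ij}\big)-N(\sigma+R\psi,f_\alpha)+N(\sigma,f_{\alpha-1}).
\]
Suppose that $y\mapsto\psi_y$ is smooth into $X_m$. Then $R\psi_y$ and $\p R\psi_y$ are smooth in $y$ with values in $X_{m+1}$. Since $s>n$, composition with a smooth function is a smooth operation on $W^{m+1,s}$ of a ball. So the right side is smooth in $y$ with values in $X_{m+1}$. By induction, $R\psi_y(x)$ is a smooth function of $(x,y)\in\R^n\times V'_\alpha$.

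This function vanishes for $x\notin\overline D_r$. By \eqref{eq:fix}, it also vanishes when $y$ is outside the projection of $\supp\chi_\alpha$. Hence replacing $\sigma$ by $\sigma+R\psi_y$ on $\overline D_r\times V'_\alpha$ defines a smooth metric $g_\alpha$ on all of $M$, and this metric satisfies \eqref{eq:induct}. Theorem~\ref{th:lower} is proved.

\section{The inequality $S_g>f$}\label{se:ineq}

Let
\[
\cR=\{\phi\in C^\infty(M):\ S_g>\phi\ \text{on $M$ for some metric $g$}\}.
\]
By Theorem~\ref{th:lower}, every element of $\cR$ is a leafwise scalar curvature. Clearly $\cR$ is invariant under diffeomorphisms that preserve each leaf. We first show that it is open for weak convergence along plaques.

\begin{lemm}\label{le:weak}
Let $\phi\in\cR$. Let $\phi_j$ be uniformly bounded smooth functions, equal to $\phi$ outside a fixed compact subset of a chart. Suppose that for each smooth function $\beta(x)$,
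\[
\int(\phi_j-\phi)(x,y)\,\beta(x)\,dx\longrightarrow0\qquad\text{uniformly in $y$}.
\]
Then $\phi_j\in\cR$ for large $j$.
\end{lemm}

\begin{proof}
Let $S_g>\phi$. Choose a smooth relatively compact domain $G$ in the $x$-box that contains the projection of the compact set, and $\zeta\in C_c^\infty(G)$ equal to $1$ on this projection. On each $G\times\{y\}$ solve
\[
-2(n-1)\Delta u_j=\phi_j-\phi,\qquad u_j|_{\p G}=0 .
\]
The solution is smooth in $(x,y)$, vanishes for $y$ outside a compact set, and is bounded in $W^{2,s}(G)$ uniformly in $j$ and $y$. If $y_j\to y$, every weak limit of a subsequence of $u_j(\cdot,y_j)$ solves the homogeneous Dirichlet problem over $y$ and so is zero. As $W^{2,s}(G)\subset C^1(\overline G)$ is compact, $u_j\to0$ in $C^1(\overline G)$ uniformly in $y$. By \eqref{eq:conf}, the metric $e^{2\zeta u_j}g$ has leafwise scalar curvature $S_g+\phi_j-\phi+o(1)$. This exceeds $\phi_j$ for large $j$.
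\end{proof}

\begin{lemm}\label{le:move}
In a chart $(-2,2)\times W$ let $\chi=\chi_1(x^1)\chi_2(w)$, where $\chi_1,\chi_2$ are smooth and compactly supported with values in $[0,1]$, and $\chi_1$ is a nonincreasing function of $|x^1|$. For $\phi\in C^\infty(M)$ put
\[
\hat\phi=(1-\chi)\,\phi+\chi\,\phi(0,w).
\]
If $\hat\phi\in\cR$, then $\phi\in\cR$.
\end{lemm}

\begin{proof}
Let $\{\cdot\}$ denote the fractional part, and let $E_j$ be the set where $\chi>\{jx^2\}$. Define $\Psi_j=0$ on $E_j$ and $\Psi_j=x^1$ elsewhere. For fixed $w$, the slice of $E_j$ is empty or an interval symmetric about $0$. Hence $\Psi_j$ is nondecreasing in $x^1$. Moreover,
\[
\phi(\Psi_j,w)-\hat\phi=(\mathbf 1_{E_j}-\chi)\big(\phi(0,w)-\phi\big).
\]
Cutting the $x^2$-axis into intervals of length $1/j$, we see that the right side tends to zero weakly on the plaques, uniformly in $y$.

Let $\varrho_\eta$ be an even nonnegative mollifier in all the variables, and put
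\[
\Psi_{j,\eta}=(1-\eta)\,\Psi_j*\varrho_\eta+\eta x^1 .
\]
This function is smooth, satisfies $\p_1\Psi_{j,\eta}\ge\eta$, and equals $x^1$ outside the $\eta$-neighborhood of $\supp\chi$. So for small $\eta$ the map $\Phi_{j,\eta}(x^1,w)=(\Psi_{j,\eta},w)$ extends by the identity to a diffeomorphism of $M$ that preserves each leaf.

If $j>\sup|\p_2\chi|$, the discontinuities of $\Psi_j$ meet each line in the $x^2$-direction in a discrete set. Thus $\Psi_j(\cdot,y)$ depends continuously on $y$ in $L^1$, and $\Psi_{j,\eta}\to\Psi_j$ in $L^1(dx)$ uniformly in $y$ as $\eta\to0$. If $\eta_j\to0$ fast enough, Lemma~\ref{le:weak} applies to the functions $\phi\circ\Phi_{j,\eta_j}$ and their limit $\hat\phi$. Hence $\phi\circ\Phi_{j,\eta_j}\in\cR$ for large $j$, and so $\phi\in\cR$.
\end{proof}

These moves spread negative values along the leaves.

\begin{lemm}\label{le:spread}
Let $Y$ be a compact subset of an open set $\Omega\subset M$, and let $\phi\in C^\infty(M)$. Suppose that each point of $Y$ is joined to a point of $\{\phi<0\}$ by a path lying in $\Omega$ and in one leaf. Then there is $\hat\phi\in C^\infty(M)$ with
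\[
\hat\phi<0\ \text{ on } Y\cup\{\phi<0\},\qquad \hat\phi=\phi\ \text{ outside }\Omega,\qquad \max\hat\phi\le\max\phi,
\]
such that $\hat\phi\in\cR$ implies $\phi\in\cR$.
\end{lemm}

\begin{proof}
For each $p\in Y$ with $\phi(p)\ge0$ take a chart \eqref{eq:arc} with $\phi(q)<0$. Shrink $W$ so that $\phi(0,w)<0$ for all $w\in W$, and choose $\chi$ as in Lemma~\ref{le:move} with $\chi=1$ near $p$. Finitely many of the sets $\{\chi=1\}$ cover $Y\cap\{\phi\ge0\}$. Perform the corresponding moves one after another.

A move replaces each value by a convex combination of that value and a value on the slice $\{0\}\times W$. If the function is negative on this slice, the move keeps all negative values negative and makes the function negative on $\{\chi=1\}$. By induction it is negative on all the slices at every stage. The other assertions are clear from Lemma~\ref{le:move}.
\end{proof}

Near $Z_f$ we need a small metric, and away from $Z_f$ a large one. The next lemma lets us change the scale slowly.

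\begin{lemm}\label{le:slow}
Let $g$ be a metric, $Z$ a compact union of leaves, $\Omega$ an open neighborhood of $Z$, and $T,\eta>0$. There is $\tau\in C^\infty(M)$ with $\tau=0$ near $Z$, $\tau=T$ outside $\Omega$, and $|\nabla\tau|+|\Delta\tau|\le\eta$.
\end{lemm}

\begin{proof}
Fix a finite atlas and a subordinate partition of unity $\chi_\alpha$. In the $\alpha$-th chart, $Z$ is given by $y\in Z_\alpha$ for a relatively closed set $Z_\alpha$. Let $\Omega'$ be any open neighborhood of $Z$. The $y$-projection of $\supp\chi_\alpha\setminus\Omega'$ is compact and disjoint from $Z_\alpha$. Choose a smooth function $\beta_\alpha(y)$ with values in $[0,1]$ that equals $1$ on this projection and vanishes near $Z_\alpha$. Then $\zeta=\sum\chi_\alpha\beta_\alpha$ vanishes near $Z$ and equals $1$ outside $\Omega'$. The $\beta_\alpha$ are constant on plaques, so $|\nabla\zeta|+|\Delta\zeta|\le C_2$ with $C_2$ independent of $\Omega'$.

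Construct $\zeta_1$ in this way with $\Omega'=\Omega$. Construct $\zeta_{i+1}$ with an $\Omega'$ whose closure lies in the interior of $\{\zeta_i=0\}$. At each point at most one $\zeta_i$ has nonzero derivatives. So $\tau=\frac Tm(\zeta_1+\dots+\zeta_m)$ has the required properties for $m\ge TC_2/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(1)}]
Let $g_0$ be a metric with $S_{g_0}>0$ on $Z=Z_f$. Choose an open set $\Omega\supset Z$ and $c>0$ with $S_{g_0}\ge c$ on $\Omega$. If $Z$ is empty, we take $\Omega$ empty.

Every leaf that meets $M\setminus\Omega$ meets $\{f<0\}$. Apply Lemma~\ref{le:spread} to $f$, with the open set $M$ and the compact set $M\setminus\Omega$. We get a function $f_1\le\max f$ that is negative on $\{f<0\}$ and satisfies $f_1\le-\eps$ on $M\setminus\Omega$ for some $\eps>0$.

Choose $\kappa>0$ with $c/\kappa>\max f$, and then $T>0$ with
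\[
\kappa^{-1}e^{-2T}\big(\|S_{g_0}\|_0+c\big)<\eps .
\]
Let $\tau$ be given by Lemma~\ref{le:slow} for $g_0$, with $\eta$ so small that the derivative terms in the bracket of \eqref{eq:conf} add up to at most $c/2$ in absolute value. Put $g=\kappa e^{2\tau}g_0$, and let $\Omega'\subset\Omega$ be an open neighborhood of $Z$ on which $\tau=0$. Then
\begin{equation}\label{eq:three}
S_g>\max f\ \text{ on }\Omega',\qquad S_g>0\ \text{ on }\Omega,\qquad S_g>-\eps\ \text{ on }M\setminus\Omega .
\end{equation}

The set $Y=\{f_1\ge0\}\setminus\Omega'$ is a compact subset of $\Omega$. A point of $Y$ is not in $Z$, so it is joined in its leaf to a point where $f_1<0$. Since $\{f_1\ge0\}\subset\Omega$, such a path enters $\{f_1<0\}$ before it leaves $\Omega$. Thus Lemma~\ref{le:spread} applies to $f_1$, $Y$ and $\Omega$. It gives a function $f_2$ with
\[
f_2\le\max f\ \text{ on }\Omega',\qquad f_2<0\ \text{ on }\Omega\setminus\Omega',\qquad f_2\le-\eps\ \text{ on }M\setminus\Omega .
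\]
By \eqref{eq:three}, $f_2\in\cR$. Hence $f_1\in\cR$ and $f\in\cR$. Theorem~\ref{th:lower} finishes the proof.
\end{proof}

\section{The converse and the trichotomy}\label{se:conv}

\begin{lemm}\label{le:sub}
Let $g$ be a metric, and let $Y\subset M$ be a compact set that contains no entire leaf. There is $u\in C^\infty(M)$ with $\Delta u>0$ on $Y$.
\end{lemm}

\begin{proof}
Let $p\in Y$, and let $q\notin Y$ lie in the same leaf. Take a chart \eqref{eq:arc}. After reparametrizing the plaques, we may assume that they contain the closed unit ball, that $q$ is the origin, and that $|x(p)|<1$. Choose $r>0$ and a cutoff function $\beta(y)\ge0$ with $\beta(0)>0$ such that $\{|x|\le r\}\times\supp\beta$ misses $Y$.

Put $\rho=1-|x|^2$. Let $u_p=\beta(y)e^{-m/\rho}$ where $\rho>0$, and $u_p=0$ elsewhere. Then
\[
\Delta u_p=u_p\,\rho^{-4}\big(m^2|\nabla\rho|^2-2m\rho|\nabla\rho|^2+m\rho^2\Delta\rho\big).
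\]
For large $m$ the bracket is positive on $\{r\le|x|\le1\}\times\supp\beta$. So $\Delta u_p\ge0$ on $Y$ and $\Delta u_p(p)>0$. By compactness, a finite sum of the $u_p$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(2)}]
Let $Z_0=Z_f\cap\{f=0\}$. At a point of $Z_0$ the function $S_g=f$ has a minimum along the leaf, so $\Delta S_g\ge0$ there. The compact set $Y=Z_0\cap\{\Ric=0\}$ contains no leaf. Take $u$ from Lemma~\ref{le:sub}, and put $h=-\Ric-\eta\,ug$. By \eqref{eq:lin} and the contracted Bianchi identity,
\[
S_g'h=\tfrac12\Delta S_g+|\Ric|^2+(n-1)\eta\,\Delta u\qquad\text{on $Z_0$}.
\]
For small $\eta>0$ this is positive on $Z_0$. Since $S_g\ge0$ on $Z_f$, with equality only on $Z_0$, compactness gives
\[
S_{g+th}=S_g+t\,S'_gh+O(t^2)>0\qquad\text{on $Z_f$}
\]
for small $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:tri}]
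A function that is negative somewhere is negative somewhere on each leaf, so it is a leafwise scalar curvature. If some metric has $S_g>0$ on $M$, then case (1) holds by Theorem~\ref{th:main}(1).

Suppose that no such metric exists, and let $g$ satisfy $S_g\ge0$. By Theorem~\ref{th:main}(2), $g$ has a Ricci-flat leaf. This leaf is dense, so all leaves are Ricci-flat and $S_g=0$. We are in case (2) if such a $g$ exists, and in case (3) otherwise.
\end{proof}

\section{Two examples}\label{se:ex}

The first example shows that the leafwise Yamabe problem cannot be solved smoothly within a conformal class.

\begin{prop}\label{pr:sol}
For each $n\ge3$ there are a closed manifold, a codimension one foliation with leaves of dimension $n$, and a metric $g$ with $S_g<0$, such that no smooth metric conformal to $g$ has constant scalar curvature on each leaf.
\end{prop}

\begin{proof}
Let $L$ be the product of a flat torus $T^{n-3}$ with the mapping torus of a hyperbolic automorphism of $T^2$ with positive eigenvalues. On its universal cover there are coordinates $(t,z_1,\dots,z_{n-1})$ in which the metric
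\[
dt^2+e^{2t}dz_1^2+e^{-2t}dz_2^2+dz_3^2+\dots+dz_{n-1}^2
\]
descends to $L$. Let $M=L\times\R/2\pi\mathbb Z$, with last coordinate $y$, and let $\kappa=\sqrt{2/(n-1)}$. Let $\F$ be spanned by the $\p/\p z_i$ and
\[
X=\p_t+\kappa\sin y\;\p_y .
\]
With $a=t+\sin y$, define on $T\F$
\[
g=dt^2+e^{2a}dz_1^2+e^{-2a}dz_2^2+dz_3^2+\dots+dz_{n-1}^2 .
\]
By \eqref{eq:1d},
\[
S_g=-2(Xa)^2=-2(1+\kappa\sin y\cos y)^2<0 .
\]

Suppose that $u$ is smooth and that $e^{2u}g$ has constant scalar curvature on each leaf. The leaves $y=0$ and $y=\pi$ are compact, and every other leaf accumulates on both. So the constant is the same on all leaves. On the leaf $y=0$ we have $S_g=-2$. The maximum principle applied to \eqref{eq:conf} shows that the constant is negative and that $u$ is constant on this leaf. After rescaling, $u=yu_1+O(y^2)$ with $u_1\in C^\infty(L)$, and
\[
S_g-2(n-1)\Delta u-(n-1)(n-2)|\nabla u|^2=-2e^{2u}.
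\]
The terms of first order in $y$ give
\[
-4\kappa-2(n-1)\big(\Delta_L+2\kappa\p_t+\kappa^2\big)u_1=-4u_1 .
\]
The terms of order zero in $u_1$ cancel, since $2(n-1)\kappa^2=4$. The field $\p_t$ is divergence free on $L$. Integrating over $L$ therefore gives $\kappa=0$, a contradiction.
\end{proof}

The second example concerns functions that vanish on a leaf. Let $M=T^n\times\R/2\pi\mathbb Z$, foliated by the tori $y=\text{const}$. Recall that $T^n$ has no metric of positive scalar curvature \cite{GL}. The function $0$ is a leafwise scalar curvature, so the hypothesis on Ricci-flat leaves in Theorem~\ref{th:main}(2) cannot be dropped. On the other hand, it is not enough that $f$ be a scalar curvature on each leaf separately.

\begin{prop}\label{pr:torus}
Let $\phi\ge0$ be a smooth function on $T^n$ that has a zero and is not identically zero. Put
\[
f(x,y)=\sin^2y\,\big(\phi(x)-\sin^2y\big).
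\]
The restriction of $f$ to each leaf is the scalar curvature of a metric on that leaf, but $f$ is not a leafwise scalar curvature.
\end{prop}

\begin{proof}
On each leaf, $f$ is either identically zero or negative somewhere. This gives the first assertion.

Suppose that $f=S_g$, and let $g_y$ be the metric on the leaf over $y$. Near $y=0$ the Laplacians of the $g_y$ have a uniform spectral gap, and $f=O(y^2)$. Hence the first eigenvalue of the conformal Laplacian $-\frac{4(n-1)}{n-2}\Delta+f$ of $g_y$ equals
\[
\frac{y^2}{\operatorname{Vol}(g_y)}\int_{T^n}\phi\,dV_{g_y}+O(y^4).
\]
This is positive for small $y\neq0$. Then $g_y$ is conformal to a metric of positive scalar curvature on $T^n$, which is impossible.
\end{proof}

\end{document}
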